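\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}


\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Dom}{\operatorname{Dom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Regularity theory for fractional Schr\"odinger operators]{Regularity theory for fractional Schr\"odinger operators: necessary and sufficient conditions at every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\Delta+V$ in $\Real^n$, $n\geq1$, where $V\geq0$ is only assumed to be locally integrable. For every order $s>0$ we determine exactly when the Schauder theory of the fractional harmonic oscillator is valid for the powers $L^{\pm\sigma}$, in H\"older--Zygmund spaces with a critical radius. The answer depends on the single function $L^{-s/2}1$. Equivalently, it consists of a size bound for that function and a scale invariant condition of order $s-2$ on $V$. As a consequence we find, for each reverse H\"older potential, the exact range of orders in which the fractional powers and the Riesz transforms are bounded.
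\end{abstract}

\maketitle

\section{Introduction}

Schauder estimates say that inverting an elliptic operator improves H\"older regularity by the order of the operator. They are classical for the Laplacian \cite{GT}, and for $(-\Delta)^\sigma$ they can be found in \cite{Sil}. In the presence of a potential, smoothness has to be coupled with decay. For the harmonic oscillator $H=-\Delta+\abs{x}^2$, P. R. Stinga and J. L. Torrea introduced spaces $C^{k,\alpha}_H$ in which a function of order $s=k+\alpha$ decays like $(1+\abs{x})^{-s}$. Their main results \cite[Theorems A and B]{ST} state that $H^\sigma$ lowers the order by $2\sigma$ and that $H^{-\sigma}$ raises it by the same amount.

Consider now a general Schr\"odinger operator, defined as a form sum in $L^2(\Real^n)$:
$$L=-\Delta+V,\qquad 0\leq V\in L^1_{\rm loc}(\Real^n),\qquad n\geq1.$$
Our purpose is to decide for which potentials, and at which orders, those two theorems remain true. In Theorems A and B below nothing else is assumed about $V$.

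The semigroup $W_t=e^{-tL}$ and its derivatives $L^kW_t=(-\partial_t)^kW_t$ act, through their kernels, on the class $\MM$ of polynomially bounded measurable functions. For $\sigma>0$ the powers of $L$ are
\begin{equation}\label{powers}
L^{-\sigma}f=\frac{1}{\Gamma(\sigma)}\int_0^\infty W_tf\,\frac{dt}{t^{1-\sigma}},\qquad L^\sigma f=\frac{1}{\Gamma(k-\sigma)}\int_0^\infty t^kL^kW_tf\,\frac{dt}{t^{1+\sigma}},
\end{equation}
where $k>\sigma$ is an integer (for functions of order $s>2\sigma$ we take $k>s/2$). In $L^2$ these are the spectral powers. For $s>0$ and $k=\lfloor s/2\rfloor+1$ we put
$$[f]_{L,s}=\sup_{t>0}t^{k-s/2}\norm{L^kW_tf}_\infty,\qquad w_s=L^{-s/2}1.$$
The function $w_s$ may be infinite. We denote by $\Lambda^s_L$ the space of all $f\in\MM$ such that $[f]_{L,s}<\infty$ and $W_tf\to0$ in $L^1_{\rm loc}$ as $t\to\infty$, with norm $[f]_{L,s}$.

The spaces in which we want estimates are defined pointwise, with no reference to $L$.

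\begin{defn}
A \emph{radius function} is a function $\rho:\Real^n\to[0,\infty)$, positive almost everywhere, with $\abs{\rho(x)-\rho(y)}\leq\frac14\abs{x-y}$. We write $\Omega=\{\rho>0\}$. For $s>0$, $m=\lfloor s\rfloor+1$ and $\delta_hf=f(\cdot+h)-f$, let
$$[f]_s=\sup_{h\neq0}\frac{\norm{\delta_h^mf}_\infty}{\abs{h}^s},\qquad[f]_{M^s}=\norm{\rho^{-s}f}_\infty.$$
The space $\Lambda^s_\rho$ is defined by the norm $\norm{f}_{\Lambda^s_\rho}=[f]_s+[f]_{M^s}$.
\end{defn}

The constant $\frac14$ is only a normalization: if $\rho_0\geq0$ satisfies $\rho_0(y)\leq K(\rho_0(x)+\abs{x-y})$, then it is comparable to
\begin{equation}\label{regularize}
\rho(y)=\tfrac14\inf_x\big(\rho_0(x)+\abs{x-y}\big).
\end{equation}
For $\rho=\frac14(1+\abs{x})^{-1}$ and $0<\alpha<1$ we have $\Lambda^{k+\alpha}_\rho=C^{k,\alpha}_H$, see Subsection \ref{Sub:examples}.

Let $\CC^a=B^a_{\infty,\infty}(\Real^n)$, $a\in\Real$, be the usual H\"older--Zygmund scale, and let $B_r=B(0,r)$. We fix $\phi\in C_c^\infty(B_2)$ with $0\leq\phi\leq1$ and $\phi=1$ on $B_1$, and we write $f^x(y)=f(x+\rho(x)y)$.

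\begin{defn}
Let $s>0$. The potential $V$ satisfies condition $(P_s)$, relative to $\rho$, if
$$\sup_{x\in\Omega}\rho(x)^2\norm{\phi V^x}_{\CC^{s-2}}<\infty.$$
\end{defn}

For $s>2$ this is a H\"older--Zygmund bound for $V$ at scale $\rho$. For $s<2$, since $V\geq0$, it is the Morrey condition
\begin{equation}\label{Morrey}
\frac{1}{r^{n-2}}\int_{B(x,r)}V\leq C\left(\frac{r}{\rho(x)}\right)^s,\qquad0<r\leq\rho(x).
\end{equation}
Clearly $(P_s)$ implies $(P_\beta)$ for $\beta<s$. Our first result compares the two notions of smoothness.

\begin{thmA}
Let $\rho$ be a radius function and $s>0$. The following are equivalent.
\begin{enumerate}[({A}1)]
\item $V$ satisfies $(P_s)$.
\item $\norm{f}_{\Lambda^s_\rho}\approx[f]_{L,s}+[f]_{M^s}$ for all $f$ with $[f]_{M^s}<\infty$.
\item $[f]_{L,s}\leq C\norm{f}_{\Lambda^s_\rho}$ for all $f\in C_c^\infty(\Omega)$.
\end{enumerate}
\end{thmA}

The fractional powers are nonlocal, so they also feel the behavior of $V$ at scales larger than $\rho$. That behavior is measured exactly by $w_s$. The following is our main result.

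\begin{thmB}
Let $\rho$ be a radius function and $s>0$. The following are equivalent.
\begin{enumerate}[({B}1)]
\item $V$ satisfies $(P_s)$, and $w_s\leq C\rho^s$.
\item $w_s\approx\rho^s$ and $[w_s]_s<\infty$.
\item $\Lambda^s_L=\Lambda^s_\rho$, with equivalent norms.
\item For every $0<\sigma<s/2$, $L^\sigma$ is an isomorphism of $\Lambda^s_\rho$ onto $\Lambda^{s-2\sigma}_\rho$ with inverse $L^{-\sigma}$, the integrals \eqref{powers} being absolutely convergent.
\item For some $0<\sigma<s/2$, every $f\in C_c^\infty(\Omega)$ satisfies $f\in\Dom(L^\sigma)$, $L^{-\sigma}\abs{f}<\infty$ a.e., and
\begin{align}
\norm{L^\sigma f}_{\Lambda^{s-2\sigma}_\rho}&\leq C\norm{f}_{\Lambda^s_\rho},\label{Holder}\\
\norm{L^{-\sigma}f}_{\Lambda^s_\rho}&\leq C\norm{f}_{\Lambda^{s-2\sigma}_\rho}.\label{Schauder}
\end{align}
\end{enumerate}
Moreover, when $s<2$, a radius function with these properties exists if and only if $w_s$ is locally bounded and $[w_s]_s<\infty$.
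\end{thmB}

Thus the radius is determined by the operator: it has to be comparable to $w_s^{1/s}$. Neither of the two conditions in \textit{(B1)} can be dropped, and the last assertion is false for $s=2$, see Subsection \ref{Sub:examples}.

Most of the literature deals with $n\geq3$ and potentials in the reverse H\"older class $RH_q$, $q>n/2$, that is, $(\frac1{\abs{B}}\int_BV^q)^{1/q}\leq\frac{C}{\abs{B}}\int_BV$ for all balls $B$. The critical radius of Z. Shen \cite{Shen} is
$$\varrho(x)=\sup\Big\{r>0:r^{2-n}\int_{B(x,r)}V\leq1\Big\}.$$
In this case the size condition is automatic, and each estimate can be characterized separately.

\begin{thmC}
Let $n\geq3$, $q>n/2$, $0\not\equiv V\in RH_q$, and let $\rho$ be a radius function comparable to $\varrho$. Then $w_s\approx\rho^s$ for every $s>0$, and the following hold.
\begin{enumerate}[({C}1)]
\item For $0<2\sigma<s$, each one of \eqref{Holder}, \eqref{Schauder}, (B3) and (B4) is equivalent to $(P_s)$.
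\item For $\alpha>0$ and $m\in\mathbb{N}$, the Riesz transform $\nabla^mL^{-m/2}$ is bounded on $\Lambda^\alpha_\rho$ if and only if $V$ satisfies $(P_{\alpha+m})$.
\end{enumerate}
\end{thmC}

For instance, all orders are allowed for a nonnegative polynomial. If $V=\abs{x}^a$, where $a>-2$ is not an even integer, the exact range is $0<s\leq2+a$.

Section \ref{Section:Abstract} contains the two Propositions on which the proofs rest. The first passes from the regularity of $V$ to the comparison of norms, and the second recovers the regularity of $V$ from one positive function. Section \ref{Section:Operators} deals with $w_s$ and $L^{\pm\sigma}$. The Theorems are proved in Section \ref{Section:Proofs}, which ends with examples. The technical Lemmas are postponed to Section \ref{Section:Lemmas}, and their proofs use none of the Propositions or Theorems.

Let us describe what was known. For $H$ itself, M. de Le\'on-Contreras and J. L. Torrea \cite{DT1} extended \cite{ST} to all orders and all powers. For $V\in RH_q$, orders below $1$ were treated by B. Bongioanni, E. Harboure and O. Salinas \cite{BHS1,BHS2}, and by T. Ma, P. R. Stinga, J. L. Torrea and C. Zhang \cite{MSTZ1,MSTZ2}. The last of these papers uses a criterion of $T1$ type, an idea which \textit{(B2)} shares. In \cite{DT2}, de Le\'on-Contreras and Torrea proved \textit{(B3)} for $0<s\leq2-n/q$, and the boundedness of $\nabla L^{-1/2}$ for $0<\alpha\leq1-n/q$. The recent characterizations in \cite{HXH} stay within the same range of $s$. These are sufficient conditions, and they do not reach order $2$.

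The closest work is that of A. Hejna-{\L}y\.zwa \cite{HL}, who proved Theorem A for $n=1$, $0<s<2$ and the critical radius of $V$. Our proof of Theorem A for $s<2$ takes the same route as hers, through the function $1-W_t1$. The order $s=2$, the higher orders, and Theorem B require other arguments. Morrey conditions are also known to be necessary for the H\"older continuity of solutions of Schr\"odinger equations, see \cite{VZ}. Finally, $w_2$ is the landscape function of M. Filoche and S. Mayboroda \cite{FM}, which B. Poggi \cite{Poggi} compared with $\varrho^2$ under assumptions of Shen's type.

We write $C,c$ for positive constants that depend only on $n$, the exponents and the constants in the hypotheses, and $A\approx B$ for $cB\leq A\leq CB$. Inequalities between functions are meant almost everywhere.

\section{Two abstract results}\label{Section:Abstract}

We first recall some standard facts. Let $G_t=e^{t\Delta}$. The Feynman--Kac formula \cite{Simon} reads
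$$W_tf(x)=\mathbb{E}_x\big[e^{-\int_0^tV(X_\tau)\,d\tau}f(X_t)\big],$$
where $X$ is the Brownian motion generated by $\Delta$. The kernels satisfy (see \cite[Chapter 6]{Ouh})
\begin{equation}\label{Gauss}
0\leq W_t(x,y)\leq G_t(x-y),\qquad\abs{t^j\partial_t^jW_t(x,y)}\leq C_jt^{-n/2}e^{-c_j\abs{x-y}^2/t}.
\end{equation}
By truncation and \eqref{Gauss}, three properties pass from $L^2$ to $f\in\MM$: the semigroup law for the operators $L^jW_t$, the convergence $W_tf\to f$ in $L^1_{\rm loc}$ as $t\to0$, and the distributional identity $(-\Delta+V)W_tf=LW_tf$.

The operator $D_t=G_t-W_t$ has a nonnegative kernel, and $D_t1=1-W_t1$. If $\abs{f}\leq\rho^s$, then $\abs{f(y)}\leq C(\rho(x)^s+\abs{x-y}^s)$, and hence
\begin{equation}\label{size}
\abs{t^jL^jW_tf}+G_t\abs{f}\leq C_j(\rho^s+t^{s/2}),\qquad\abs{D_tf}\leq C(\rho^sD_t1+t^{s/2}).
\end{equation}

We use the following properties of $\CC^a$, see \cite{Tri}. The spaces decrease with $a$ and are stable under multiplication by test functions, $L^\infty\subset\CC^0$, derivatives map $\CC^{a+1}$ into $\CC^a$, and $I-\Delta:\CC^{a+2}\to\CC^a$ is an isomorphism. For $a<0$ the norm is equivalent to $\sup_{0<t\leq1}t^{-a/2}\norm{G_tf}_\infty$. For $a>0$ it is equivalent to $\norm{f}_\infty+[f]_a$, and $\CC^a$ is an algebra that contains $1/f$ whenever it contains $f\geq1$.

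To \emph{normalize at} $x\in\Omega$ means to replace $V$ by $\rho(x)^2V^x$, $\rho$ by $\rho^x/\rho(x)$, and a function $f$ of order $s$ by $\rho(x)^{-s}f^x$. This changes neither the seminorms of order $s$ nor the constants in any of our conditions. After normalizing, $\rho(0)=1$ and $\frac14\leq\rho\leq2$ on $B_3$. For each $\varepsilon>0$, the ball $B(x,3\rho(x))$ is covered by a bounded number of balls $B(z,\varepsilon\rho(z))$ with $\rho(z)\approx\rho(x)$. Therefore a normalized local bound that holds on $B_\varepsilon$, uniformly in $x$, also holds on $B_3$. We shall use this without further comment.

\begin{prop}\label{Prop:compare}
If $V$ satisfies $(P_s)$, then $\norm{f}_{\Lambda^s_\rho}\approx[f]_{L,s}+[f]_{M^s}$ whenever $[f]_{M^s}<\infty$.
\end{prop}

\begin{proof}
Let $\abs{f}\leq\rho^s$. We must show that if one of $[f]_s$, $[f]_{L,s}$ is at most $1$, then the other is at most $C$.

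\emph{The case $s<2$.} By \eqref{size} and Lemma \ref{Lem:mass}(a), $\norm{D_tf}_\infty\leq Ct^{s/2}$. Since $D_t=(I-W_t)-(I-G_t)$, the conclusion follows from Lemma \ref{Lem:diff}.

\emph{The case $s=2$.} Normalize at a point of $\Omega$. We claim that $\norm{\phi f}_{\CC^{1/2}}\leq C$. If $[f]_2\leq1$, this follows from Lemma \ref{Lem:local}. If $[f]_{L,2}\leq1$, Lemmas \ref{Lem:diff} and \ref{Lem:two}(a) give $\abs{(I-W_t)f}\leq Ct^{7/8}$ on $B_2$ for $t\leq1$. By \eqref{size} and Lemma \ref{Lem:mass}(a), the same bound holds for $D_tf$, hence for $(I-G_t)f$. Now
$$(I-G_t)(\phi f)(x)=\phi(x)(I-G_t)f(x)+\int G_t(x-y)(\phi(x)-\phi(y))f(y)\,dy.$$
The integrand vanishes unless $x$ or $y$ lies in $B_2$, so it is at most $CG_t(x-y)\abs{x-y}(1+\abs{x-y})^2$. Thus $\norm{(I-G_t)(\phi f)}_\infty\leq Ct^{1/2}$. By Lemma \ref{Lem:diff}, $\phi f$ is bounded in $\CC^1$, and the claim follows.

Lemmas \ref{Lem:two}(b) and \ref{Lem:mass}(b) now yield
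$$\abs{(I-W_t)^2f-(I-G_t)^2f}\leq Ct\qquad\hbox{on }B_{1/2}$$
for $t\leq1$. For $t>1$ this follows from \eqref{size}. The inequality is scale invariant, so it holds in all of $\Real^n$, and we apply Lemma \ref{Lem:diff} again.

\emph{The case $s>2$.} By induction, we may assume the Proposition at order $s-2$. Let $g=-\Delta f+Vf$.

Suppose that $[f]_s\leq1$. Then $f\in C^2(\Real^n)$. By Lemma \ref{Lem:local}, $(P_s)$ and the algebra property, we have $\norm{g}_{\Lambda^{s-2}_\rho}\leq C$, and $\nabla f$, $\Delta f$, $Vf$ belong to $\MM$. The functions $f_R=\phi(\cdot/R)f$ lie in $\Dom(L)$, and $Lf_R\to g$ pointwise, with a polynomial majorant, as $R\to\infty$. Hence $LW_tf=W_tg$, and $[f]_{L,s}=[g]_{L,s-2}\leq C$.

Suppose that $[f]_{L,s}\leq1$. Lemma \ref{Lem:L} and the induction hypothesis give $\norm{g}_{\Lambda^{s-2}_\rho}\leq C$. After normalizing at any point, $f$ is bounded on $B_1$, and $V$ and $g$ are bounded in $\CC^{s-2}$ there. By Lemma \ref{Lem:interior}, $f$ is bounded in $\CC^s$ on $B_{1/2}$, and Lemma \ref{Lem:local} finishes the proof.
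\end{proof}

\begin{prop}\label{Prop:test}
Let $s>0$ and $M>0$. Suppose that, after normalizing at any $x\in\Omega$, there is a function $u\geq0$, which may depend on $x$, such that
$$u\geq1\hbox{ on }B_{1/2},\qquad[u]_{M^s}+[u]_{L,s}+\norm{\phi u}_{\CC^s}\leq M.$$
Then $V$ satisfies $(P_s)$.
\end{prop}

\begin{proof}
Let first $s\leq2$, $k=\lfloor s/2\rfloor+1$ and $t\leq1$. On $B_{1/2}$ we have $(I-G_t)^k((1-\phi)u)=O(e^{-c/t})$. Therefore, by Lemma \ref{Lem:diff},
\begin{equation}\label{both}
\abs{(I-W_t)^ku}+\abs{(I-G_t)^ku}\leq Ct^{s/2}\qquad\hbox{on }B_{1/2}.
\end{equation}
Put $\beta=s$ if $s<2$, and $\beta=7/4$ if $s=2$. From \eqref{both}, together with Lemma \ref{Lem:two}(a) when $s=2$, we get $D_tu\leq Ct^{\beta/2}$ on $B_{1/2}$. Since $1\leq u+\chi_{B_{1/2}^c}$ and the kernel of $D_t$ lies between $0$ and $G_t$, it follows that $D_t1\leq Ct^{\beta/2}$ on $B_{1/4}$. This holds for every normalization, so $(P_\beta)$ follows from Lemma \ref{Lem:mass}(a). If $s=2$, we can now use Lemma \ref{Lem:two}(b), which with \eqref{both} gives $\abs{(I-W_t)^21}\leq Ct$ on $B_{1/2}$. By Lemma \ref{Lem:mass}(b), $(P_2)$ holds.

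Let $s>2$, and choose $N\geq1$ with $0<s-2N\leq2$. By Lemma \ref{Lem:L}, the functions $u_0=u$, $u_{j+1}=(-\Delta+V)u_j$ satisfy $[u_j]_{M^{s-2j}}+[u_j]_{L,s-2j}\leq C$ for $j\leq N$. In particular,
\begin{equation}\label{V}
V=\frac{u_1+\Delta u}{u}\qquad\hbox{on }B_{1/2}
\end{equation}
is bounded. Hence $(P_2)$ holds, and Proposition \ref{Prop:compare} shows that $\norm{u_N}_{\Lambda^{s-2N}_\rho}\leq C$.

Write $X^0=L^\infty$ and $X^a=\CC^a$ for $a>0$. In what follows, membership in $X^a$ is meant on a ball around $0$, with radius and bound independent of $x$. Suppose that $V\in X^a$ for some $a\geq0$. Then
$$u_j\in X^{\min(s-2j,\,a+2)},\qquad j=N,N-1,\ldots,1.$$
Indeed, we have just seen this for $j=N$, and the step from $j+1$ to $j$ is Lemma \ref{Lem:interior} with exponent $\min(s-2j-2,a)$. Taking $j=1$ and using \eqref{V}, we get $V\in X^{\min(s-2,\,a+2)}$. Starting from $a=0$, we reach $V\in\CC^{s-2}$ in finitely many steps.
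\end{proof}

\section{The operators}\label{Section:Operators}

\subsection*{The fractional integral: $L^{-\sigma}$}

For $F\geq0$, Tonelli's Theorem gives $L^{-a}L^{-b}F=L^{-a-b}F$. In particular $L^{-\sigma}w_\beta=w_{\beta+2\sigma}$ for $\beta\geq0$, where $w_0=1$. If $0\leq F\leq1$, $b>0$ and $0<\theta<1$, then
\begin{equation}\label{moment}
L^{-\theta b}F\leq C(L^{-b}F)^\theta,
\end{equation}
with $C$ depending continuously on $b$ and $\theta$. To see this, put $J=\int_0^\infty t^{b-1}W_tF(x)\,dt$, note that
$$\int_0^\infty t^{\theta b-1}W_tF(x)\,dt\leq\frac{T^{\theta b}}{\theta b}+T^{(\theta-1)b}J,\qquad T>0,$$
and take $T^b=J$. Consequently, $w_s\leq C\rho^s$ implies $w_\beta\leq C\rho^\beta$ for $0<\beta\leq s$. In the other direction, if $(P_\delta)$ holds for some $\delta>0$, then $W_t1\geq\frac12$ for $t\leq c\rho^2$ by Lemma \ref{Lem:mass}(a), and so
\begin{equation}\label{lower}
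w_\beta\geq c\rho^\beta\qquad\hbox{for every }\beta>0.
\end{equation}

Let $g\in\MM$. Suppose either that $L^{-\sigma}\abs{g}\in\MM$ and $u=L^{-\sigma}g$, or that $u\in\MM\cap\Dom(L^\sigma)$ and $g=L^\sigma u$. By Fubini's Theorem in the first case, and the spectral theorem in the second,
\begin{equation}\label{commute}
L^kW_tu=\frac1{\Gamma(\sigma)}\int_0^\infty\tau^{\sigma-1}L^kW_{t+\tau}g\,d\tau,\qquad k>\sigma.
\end{equation}
Set $[g]_{L,0}=\norm{g}_\infty$. By \eqref{Gauss} and the semigroup law, $\norm{L^kW_tg}_\infty\leq C[g]_{L,\beta}t^{\beta/2-k}$ for every $k>\beta/2$. Thus
\begin{equation}\label{gain}
[u]_{L,\beta+2\sigma}\leq C[g]_{L,\beta},\qquad\beta\geq0.
\end{equation}

The next result derives the size condition in \textit{(B1)} from the size part of the Schauder estimate. Its hypothesis says that $\rho^s$ is a supersolution of a sublinear equation, and its conclusion is in the spirit of the lower bounds for such equations in \cite{BK}.

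\begin{thm}\label{Thm:sublinear}
Let $\alpha,\sigma>0$ and $s=\alpha+2\sigma$. If $L^{-\sigma}(\rho^\alpha)\leq M\rho^s$, then $w_s\leq C\rho^s$.
\end{thm}

\begin{proof}
Put $\theta=\alpha/s$, $b_1=\sigma$ and $b_{j+1}=\sigma+\theta b_j$. Then $b_j$ increases to $\sigma/(1-\theta)=s/2$. Let $F=\chi_{\{\rho\geq\varepsilon\}}$, $\varepsilon>0$. We have $L^{-b_1}F\leq a_1\rho^s$, with $a_1=M\varepsilon^{-\alpha}$. If $L^{-b_j}F\leq a_j\rho^s$, then by \eqref{moment}
$$L^{-b_{j+1}}F=L^{-\sigma}L^{-\theta b_j}F\leq C_0a_j^\theta L^{-\sigma}(\rho^\alpha)\leq a_{j+1}\rho^s,\qquad a_{j+1}=C_0Ma_j^\theta.$$
Here $C_0$ does not depend on $j$, because $\sigma\leq b_j\leq s/2$. The sequence $a_j$ converges to $(C_0M)^{1/(1-\theta)}$, which does not depend on $\varepsilon$. By Fatou's Lemma, $L^{-s/2}F\leq(C_0M)^{1/(1-\theta)}\rho^s$. Now let $\varepsilon\to0$.
\end{proof}

\subsection*{The fractional operator: $L^\sigma$}

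Part (b) below is the usual lifting argument for semigroup spaces; compare \cite{DT2}. Part (a) takes the place of the kernel decay that is available for reverse H\"older potentials.

\begin{thm}\label{Thm:lift}
Assume that $w_s\leq C\rho^s$, and let $0<\beta\leq s$.
\begin{enumerate}[(a)]
\item If $f\in\Lambda^\beta_L$, then $\abs{f}\leq C[f]_{L,\beta}\,w_\beta$. Conversely, if $[f]_{L,\beta}<\infty$ and $\abs{f}$ is bounded by a multiple of $w_\beta$, then $f\in\Lambda^\beta_L$. In particular, $w_\beta\in\Lambda^\beta_L$.
\item If $0<2\sigma<\beta$, then $L^\sigma$ is an isomorphism of $\Lambda^\beta_L$ onto $\Lambda^{\beta-2\sigma}_L$ with inverse $L^{-\sigma}$, and the integrals \eqref{powers} converge absolutely.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f\in\Lambda^\beta_L$ and $k>\beta/2$. Writing $L^kW_t=W_{t/2}L^kW_{t/2}$, we obtain
\begin{equation}\label{envelope}
\abs{L^kW_tf}\leq C[f]_{L,\beta}\,t^{\beta/2-k}\,W_{t/2}1.
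\end{equation}
Hence $R(t)=\Gamma(k)^{-1}\int_t^\infty(\tau-t)^{k-1}L^kW_\tau f\,d\tau$ is bounded by $C[f]_{L,\beta}w_\beta$, and it tends to $0$ in $L^1_{\rm loc}$ as $t\to\infty$. The $k$-th derivative of $W_tf-R(t)$ vanishes. This difference is then a polynomial in $t$ that tends to $0$, so it is zero. Letting $t\to0$,
\begin{equation}\label{reproduce}
f=\frac1{\Gamma(k)}\int_0^\infty t^{k-1}L^kW_tf\,dt,
\end{equation}
and the bound in (a) follows. Since $w_\beta<\infty$, $W_t1$ decreases to $0$ as $t\to\infty$. By dominated convergence, $W_tw_\beta=L^{-\beta/2}W_t1\to0$ in $L^1_{\rm loc}$, which gives the converse. Finally, $[w_\beta]_{L,\beta}\leq C$ by \eqref{gain}.

For (b), let $\alpha=\beta-2\sigma$. If $g\in\Lambda^\alpha_L$, then $L^{-\sigma}\abs{g}\leq C[g]_{L,\alpha}w_\beta$. By (a) and \eqref{gain}, $L^{-\sigma}:\Lambda^\alpha_L\to\Lambda^\beta_L$ is bounded. If $f\in\Lambda^\beta_L$, then by \eqref{envelope} the integral defining $L^\sigma f$ is dominated by $C[f]_{L,\beta}w_\alpha$, and for $j>\alpha/2$
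$$\norm{L^jW_tL^\sigma f}_\infty\leq C[f]_{L,\beta}\int_0^\infty\tau^{k-\sigma-1}(t+\tau)^{\beta/2-j-k}\,d\tau=C[f]_{L,\beta}\,t^{\alpha/2-j}.$$
So $L^\sigma:\Lambda^\beta_L\to\Lambda^\alpha_L$ is bounded. By Fubini's Theorem and the Beta integral, both compositions reduce to the right hand side of \eqref{reproduce}, and hence they are the identity.
\end{proof}

Let $f\in C_c^\infty(\Real^n)$, and suppose that the integral defining $L^\sigma f$ converges absolutely a.e.\ to a locally bounded function $g$. Then
\begin{equation}\label{spectral}
f\in\Dom(L^\sigma),\quad\hbox{and $g$ is the spectral power $L^\sigma f$.}
\end{equation}
Indeed, let $g_\varepsilon$ be the integral over $(\varepsilon,\infty)$. By \eqref{Gauss}, $\abs{g_\varepsilon(x)}\leq C_f\abs{x}^{-n-2\sigma}$ for large $\abs{x}$. We shall need \eqref{spectral} only when $[f]_{L,s}<\infty$ for some $s>2\sigma$, and we assume this from now on as part of its hypotheses. Then $g_\varepsilon$ is also uniformly bounded, so $g_\varepsilon\to g$ in $L^2$, and the spectral theorem gives \eqref{spectral}.

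\section{Proofs of the main results}\label{Section:Proofs}

\subsection{Regularity of the potential from a single estimate}

\begin{thm}\label{Thm:single}
Let $\alpha,\sigma>0$ and $s=\alpha+2\sigma$. Each of the following hypotheses implies $(P_s)$.
\begin{enumerate}[(a)]
\item Every $f\in C_c^\infty(\Omega)$ belongs to $\Dom(L^\sigma)$ and satisfies \eqref{Holder}.
\item The statement in (B4) holds for this $\sigma$, and $L^{-\sigma}(\rho^\alpha)\leq C\rho^s$.
\item Every $f\in C_c^\infty(\Omega)$ satisfies \eqref{Schauder}, $w_s\leq C\rho^s$, and $(P_\delta)$ holds for some $\delta>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Regard $(P_0)$ as the empty condition. It is enough to prove that $(P_\beta)$ implies $(P_\gamma)$, where $0\leq\beta\leq\alpha$ and $\gamma=\beta+2\sigma$. We can then apply this with $\beta=\min(2j\sigma,\alpha)$, $j=0,1,\ldots$ So assume $(P_\beta)$, and normalize at a point of $\Omega$.

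Under (a) or (b), the function $g=L^\sigma\phi$ satisfies $\norm{g}_{\Lambda^\alpha_\rho}\leq C$. In particular it is bounded on $B_3$. Outside $B_3$ we have $\abs{t^kL^kW_t\phi}\leq Ct^{-n/2}e^{-c/t}$, so $g$ is bounded there too, by \eqref{powers}. Therefore $\norm{g}_{\CC^\alpha}\leq C$ and $\abs{g}\leq C\min(1,\rho^\alpha)\leq C\rho^\beta$. It follows that $[g]_{L,\beta}\leq C$, by Proposition \ref{Prop:compare} if $\beta>0$. Inequality \eqref{gain} applies to $u=\phi$ under either hypothesis, and gives $[\phi]_{L,\gamma}\leq C$. Proposition \ref{Prop:test}, with $u=\phi$, yields $(P_\gamma)$.

Under (c), let $u=L^{-\sigma}\phi\geq0$. By \eqref{Schauder} and Lemma \ref{Lem:local}, $\norm{\phi u}_{\CC^\gamma}\leq C$. By \eqref{lower} we have $\phi\leq Cw_\beta$, so $u\leq Cw_\gamma\leq C\rho^\gamma$. Also $[u]_{L,\gamma}\leq C[\phi]_{L,\beta}\leq C$, by \eqref{gain} and Proposition \ref{Prop:compare}. Finally, Lemma \ref{Lem:mass}(a) gives $W_t\phi\geq G_t\phi-D_t1\geq\frac12$ on $B_{1/2}$ for $t\leq c$, so $u\geq c$ there. We apply Proposition \ref{Prop:test} to a multiple of $u$.
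\end{proof}

\subsection{Proof of Theorem A}

Proposition \ref{Prop:compare} says that \textit{(A1)} implies \textit{(A2)}, and \textit{(A2)} clearly implies \textit{(A3)}. If \textit{(A3)} holds, then $[\phi]_{L,s}\leq C$ after any normalization, and Proposition \ref{Prop:test} with $u=\phi$ gives \textit{(A1)}. \qed

\subsection{Proof of Theorem B}

\emph{(B1) implies (B3), (B4) and (B5).} For $0<\beta\leq s$, condition $(P_\beta)$ holds, and $w_\beta\approx\rho^\beta$ by \eqref{moment} and \eqref{lower}. By Theorem \ref{Thm:lift}(a), $\Lambda^\beta_L$ consists of the functions with $[f]_{L,\beta}+[f]_{M^\beta}<\infty$, and on it $[f]_{M^\beta}\leq C[f]_{L,\beta}$. Proposition \ref{Prop:compare} then gives $\Lambda^\beta_L=\Lambda^\beta_\rho$. This contains \textit{(B3)}, and \textit{(B4)} follows from Theorem \ref{Thm:lift}(b). Since $[f]_{L,s}<\infty$ for $f\in C_c^\infty(\Omega)$, \eqref{spectral} gives \textit{(B5)}.

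\emph{Each of (B4) and (B5) implies (B1).} Fix an admissible $\sigma$ and let $\alpha=s-2\sigma$. Choose a maximal family of disjoint balls $B(x_j,\rho_j/5)$, with $x_j\in\Omega$ and $\rho_j=\rho(x_j)$. Since $\rho$ is $\frac14$-Lipschitz, the balls $B(x_j,\rho_j)$ cover $\Omega$. Moreover, each $B(x,2\rho(x))$ meets a bounded number of the balls $B(x_j,2\rho_j)$, and for those $\rho_j\approx\rho(x)$. By Lemma \ref{Lem:local}, the test functions
$$f_N=\sum_{j\leq N}\rho_j^\alpha\,\phi\Big(\frac{\cdot-x_j}{\rho_j}\Big)$$
are uniformly bounded in $\Lambda^\alpha_\rho$. They increase to a function that is at least $c\rho^\alpha$. From \eqref{Schauder} and monotone convergence we get $L^{-\sigma}(\rho^\alpha)\leq C\rho^s$. Theorem \ref{Thm:sublinear} now gives $w_s\leq C\rho^s$, and Theorem \ref{Thm:single}, part (a) or (b), gives $(P_s)$.

\emph{(B3) implies (B2).} Let $f=\int_0^T\tau^{s/2-1}W_\tau\chi_{B_R}\,d\tau$. This function is bounded and integrable, so $W_tf\to0$. For $k>s/2$,
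$$\norm{L^kW_tf}_\infty\leq C\int_0^\infty\tau^{s/2-1}(t+\tau)^{-k}\,d\tau=Ct^{s/2-k}.$$
By \textit{(B3)}, $f\leq C\rho^s$ uniformly in $T$ and $R$, and hence $w_s\leq C\rho^s$. Theorem \ref{Thm:lift}(a) then shows that $w_s\in\Lambda^s_L=\Lambda^s_\rho$. It also shows that, after any normalization, $\phi\leq C[\phi]_{L,s}w_s\leq Cw_s$. This means that $w_s\geq c\rho^s$.

\emph{(B2) implies (B1).} By \eqref{gain} and Lemma \ref{Lem:local}, a fixed multiple of $w_s$ satisfies the hypotheses of Proposition \ref{Prop:test}.

It remains to prove the last assertion. Necessity is contained in \textit{(B2)}. Conversely, let $s<2$, and suppose that $w=w_s$ is locally bounded and $[w]_s<\infty$. We take its continuous representative. The second differences of $w$ are $O(\abs{h}^s)$ and $w\geq0$, so
$$w(y)\leq w(y)+w(2x-y)\leq2w(x)+C\abs{x-y}^s.$$
Also $w>0$ a.e., because $W_t1$ increases to $1$ as $t\to0$. Thus \eqref{regularize}, with $\rho_0=w^{1/s}$, defines a radius function for which \textit{(B2)} holds. \qed

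\subsection{Proof of Theorem C}

By \cite[Lemmas 1.2 and 1.4]{Shen}, we have $\varrho(y)\leq C(\varrho(x)+\abs{x-y})$, and \eqref{Morrey} holds with exponent $2-n/q$. So a radius function $\rho\approx\varrho$ exists, and $(P_\delta)$ holds for some $\delta>0$. We also use the following estimate, valid for every $N$ (see \cite{Kur} and \cite[Section 2]{DT2}):
$$W_t(x,y)\leq C_Nt^{-n/2}e^{-c\abs{x-y}^2/t}\big(1+\sqrt t/\varrho(x)\big)^{-N}.$$
With \eqref{lower}, it gives $w_s\approx\rho^s$ for all $s>0$. Now \textit{(C1)} follows from Theorem B and Theorem \ref{Thm:single}(a), (c).

If $(P_{\alpha+m})$ holds, then $L^{-m/2}$ maps $\Lambda^\alpha_\rho$ into $\Lambda^{\alpha+m}_\rho$, and $\nabla^m$ maps the latter into $\Lambda^\alpha_\rho$ by Lemma \ref{Lem:local}. Conversely, suppose that $\nabla^mL^{-m/2}$ is bounded, and let $u=L^{-m/2}f$ with $\norm{f}_{\Lambda^\alpha_\rho}\leq1$. Then $\abs{u}\leq Cw_{\alpha+m}\leq C\rho^{\alpha+m}$ and $[u]_{\alpha+m}\leq C[\nabla^mu]_\alpha\leq C$. This is \eqref{Schauder} with $\sigma=m/2$, so $(P_{\alpha+m})$ holds. \qed

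\subsection{Examples}\label{Sub:examples}

\emph{Polynomials.} Let $V\not\equiv0$ be a nonnegative polynomial, and let $\rho$ be given by \eqref{regularize} with $\rho_0=\varrho$. If $n<3$, we compute $\varrho$ after adding dummy variables, which does not change $W_t1$. Since $V$ belongs to every $RH_q$, we have $w_s\approx\rho^s$. The polynomials $\rho(x)^2V^x$ have fixed degree and are bounded in $L^1(B_1)$, so their coefficients are bounded. Thus \textit{(B1)--(B5)} hold for all $s>0$.

\emph{The harmonic oscillator.} Here we can take $\rho=\frac14(1+\abs{x})^{-1}$. By Lemma \ref{Lem:local}, $\partial_{x_i}$ and multiplication by $x_i$ map $\Lambda^{s+1}_\rho$ into $\Lambda^s_\rho$. They span the same space as the operators $\pm\partial_{x_i}+x_i$ that define $C^{k,\alpha}_H$ in \cite{ST}, and it follows that $C^{k,\alpha}_H=\Lambda^{k+\alpha}_\rho$ for $0<\alpha<1$. When the target order is an integer, the Lipschitz classes in \cite[Theorem B]{ST} have to be replaced by Zygmund classes. For example, if $\alpha+2\sigma=1$, then $H^{-\sigma}$ maps $C^{0,\alpha}_H$ \emph{onto} $\Lambda^1_\rho$, which contains the non-Lipschitz function $\phi(x)x_1\log\abs{x}$.

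\emph{Powers.} Let $n\geq3$ and $V=\abs{x}^a$, where $a>-2$ is not an even integer. Then $V\in RH_q$ for some $q>n/2$, and $\rho\approx(1+\abs{x})^{-a/2}$. Away from the origin, $\abs{\nabla^jV}\leq C_j\rho^{-2-j}$ for all $j$. Near the origin, $V\in\CC^b$ if and only if $b\leq a$. So the estimates hold exactly for $s\leq2+a$, although $w_s\approx\rho^s$ for every $s$.

\emph{The inverse square potential.} Let $n\geq3$, $a>0$, $V=a(a+n-2)\abs{x}^{-2}$ and $\rho=\abs{x}/4$. Now $(P_s)$ holds for every $s$. The kernel $W_t(x,y)$ has upper and lower Gaussian bounds with the extra factor $\min(1,\abs{x}/\sqrt t)^a\min(1,\abs{y}/\sqrt t)^a$; see \cite{KMVZZ} and the references there. Hence $W_t1\approx\min(1,\abs{x}/\sqrt t)^a$. It follows that $w_s\approx\rho^s$ for $s<a$, while $w_s=\infty$ for $s\geq a$. Thus \textit{(B1)--(B5)} hold exactly for $s<a$, a range that depends on the coupling constant.

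\emph{Smoothness of $w_2$ is not enough.} Let $\ell=\log(e+\abs{x}^2)$, $w=(1+\abs{x}^2)\ell$ and $V=(1+\Delta w)/w$. Then $V$ is positive and bounded, and $Lw=1$. As $\abs{x}\to\infty$,
$$L\big((1+\abs{x}^2)\ell^b\big)=\big(2n+5-(2n+4)b+o(1)\big)\ell^{b-1}.$$
For $b>1$ close to $1$ and $K$ large, $v=(1+\abs{x}^2)\ell^b+Kw$ therefore satisfies $Lv\geq0$, and so $W_tv\leq v$. Since $w=o(v)$ at infinity, $W_tw\to0$ as $t\to\infty$. From $w-W_tw=\int_0^tW_\tau1\,d\tau$ we get $w=w_2$. Next, $\abs{\delta_h^3w(x)}\leq C\abs{h}^2$. For $6\abs{h}\leq1+\abs{x}$ this follows from $\abs{\nabla^3w}\leq C/(1+\abs{x})$, and for the other $h$ we subtract from $w(y)$ the polynomial $(1+\abs{y}^2)\log(e+\abs{h}^2)$. So $[w_2]_2<\infty$. But $w_2^{1/2}$ grows faster than linearly, and no radius function satisfies \textit{(B2)} with $s=2$.

\section{Computational Lemmas}\label{Section:Lemmas}

In this section $k=\lfloor s/2\rfloor+1$ and $m=\lfloor s\rfloor+1$, so that $m\leq2k$. We use the classical description of $[f]_s$ by Steklov means, see \cite[Chapter 5, Section 4]{BS}. For locally bounded $f$, the seminorm $[f]_s$ is comparable to the infimum of the constants $A$ such that, for every $r>0$,
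\begin{equation}\label{Steklov}
f=a_r+b_r,\qquad\norm{a_r}_\infty\leq Ar^s,\qquad\norm{\nabla^mb_r}_\infty\leq Ar^{s-m}.
\end{equation}

\begin{lem}\label{Lem:diff}
If $(1+\abs{x})^{-s}f$ is bounded, then
$$[f]_{L,s}\approx\sup_{t>0}t^{-s/2}\norm{(I-W_t)^kf}_\infty,\qquad[f]_s\approx\sup_{t>0}t^{-s/2}\norm{(I-G_t)^kf}_\infty,$$
with constants depending only on $n$ and $s$.
\end{lem}

\begin{proof}
Call the first supremum $A$. The formula $(I-W_t)^kf=\int_{[0,t]^k}L^kW_{\tau_1+\cdots+\tau_k}f\,d\tau$ gives $A\leq C[f]_{L,s}$. By \eqref{Gauss} and the growth of $f$, we have $L^jW_tf\to0$ locally uniformly as $t\to\infty$, for $j\geq k$. Summing $k$ times the $k$-th differences of the sequence $L^{k+1}W_{(j+1)t}f$, we obtain
$$L^{k+1}W_tf=\sum_{j=0}^\infty\binom{j+k-1}{k-1}L^{k+1}W_{(j+1)t}(I-W_t)^kf.$$
The $j$-th term is at most $CA(j+1)^{-2}t^{s/2-k-1}$. Adding up and integrating from $t$ to $\infty$ gives $[f]_{L,s}\leq CA$.

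Call the second supremum $A'$. By the case $V=0$ of what we just proved, $\norm{\Delta^kG_tf}_\infty\leq CA't^{s/2-k}$, and so $\norm{\nabla^m\Delta^kG_tf}_\infty\leq CA't^{(s-m)/2-k}$. We integrate $k$ times from $\infty$, where the limits vanish because $m>s$, and get $\norm{\nabla^mG_tf}_\infty\leq CA't^{(s-m)/2}$. Thus \eqref{Steklov} holds with $a_r=(I-G_{r^2})^kf$, and $[f]_s\leq CA'$. Conversely, take \eqref{Steklov} with $r=\sqrt t$. The operator $(I-G_t)^k$ annihilates polynomials of degree less than $m$, so Taylor's formula gives $\abs{(I-G_t)^kb_r}\leq Cr^m\norm{\nabla^mb_r}_\infty$. Hence $A'\leq C[f]_s$.
\end{proof}

\begin{lem}\label{Lem:local}
$\norm{f}_{\Lambda^s_\rho}\approx\sup_{x\in\Omega}\rho(x)^{-s}\norm{\phi f^x}_{\CC^s}$.
\end{lem}

\begin{proof}
Let $\norm{f}_{\Lambda^s_\rho}\leq1$ and normalize at $x$. For $r\leq1$, the function $b_r$ in \eqref{Steklov} is bounded on $B_2$, so all its derivatives of order at most $m$ are $O(r^{s-m})$ there. The decomposition $\phi f=\phi a_r+\phi b_r$ shows that $\norm{\phi f}_{\CC^s}\leq C$.

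Conversely, let the supremum be at most $1$. Then $f$ is continuous in $\Omega$, $\abs{f}\leq C\rho^s$, and $\abs{\delta_h^mf(x)}\leq C\abs{h}^s$ when $m\abs{h}<\rho(x)$. For the remaining $h$ we have $\abs{\delta_h^mf(x)}\leq C(\rho(x)+m\abs{h})^s\leq C\abs{h}^s$.
\end{proof}

\begin{lem}\label{Lem:L}
Let $s>2$ and $[f]_{M^s}+[f]_{L,s}\leq1$. Then the distribution $g=-\Delta f+Vf$ is a function, and $[g]_{M^{s-2}}+[g]_{L,s-2}\leq C$.
\end{lem}

\begin{proof}
Here $k\geq2$. For $0<t<T$, Taylor's formula gives
$$LW_tf=\sum_{j=0}^{k-2}\frac{(T-t)^j}{j!}L^{j+1}W_Tf+\frac1{(k-2)!}\int_t^T(\tau-t)^{k-2}L^kW_\tau f\,d\tau.$$
The integrand is at most $\tau^{s/2-2}$, which is integrable at $0$. So $LW_tf$ has a limit $g$ as $t\to0$, and by \eqref{size}
$$\abs{LW_tf}\leq C(\rho^sT^{-1}+T^{s/2-1}),\qquad0<t<T.$$
Letting $t\to0$ and minimizing over rational $T$, we get $\abs{g}\leq C\rho^{s-2}$. Dominated convergence in the identity $(-\Delta+V)W_tf=LW_tf$ shows that $g=-\Delta f+Vf$. It also gives $W_\tau g=LW_\tau f$ for $\tau>0$, so that $[g]_{L,s-2}=[f]_{L,s}$.
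\end{proof}

\begin{lem}\label{Lem:interior}
Let $a\geq0$, $X^0=L^\infty$ and $X^a=\CC^a$ for $a>0$. Suppose that $-\Delta f+Vf=g$ in a ball, on which $f$ is bounded and $V,g\in X^a$. Then $f\in\CC^{a+2}$ on every smaller concentric ball, with a bound that depends only on $n$, $a$, the radii and the three given norms.
\end{lem}

\begin{proof}
If $f\in X^b$ on a ball, $0\leq b\leq a$, then $\Delta f=Vf-g\in X^b$ there. By interior regularity for the Laplacian, $f\in\CC^{b+2}$ on smaller balls. Start with $b=0$ and repeat with $\min(b+2,a)$ in place of $b$.
\end{proof}

Part (a) of the next Lemma is proved in \cite[Section 3]{HL} for $n=1$ and the critical radius of $V$.

\begin{lem}\label{Lem:mass}
\begin{enumerate}[(a)]
\item For $0<s<2$, condition $(P_s)$ is equivalent to \eqref{Morrey}, and also to
\begin{equation}\label{mass}
D_t1\leq C(t/\rho^2)^{s/2},\qquad t>0.
\end{equation}
\item Assume $(P_{7/4})$. Then $(P_2)$ holds if and only if $\abs{(I-W_t)^21}\leq Ct/\rho^2$ for all $t>0$.
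\end{enumerate}
\end{lem}

\begin{proof}
For $F\geq0$, a tiling by cubes of side $\sqrt t$ shows that $\norm{G_tF}_\infty\approx t^{-n/2}\sup_y\int_{B(y,\sqrt t)}F$. Hence $(P_s)$ is equivalent to \eqref{Morrey}. From now on we normalize at a point of $\Omega$. The bounds in the statement are trivial when $t\geq c\rho^2$.

Assume $(P_s)$. A path starting in $B_{1/2}$ leaves $B_1$ before time $t$ with probability at most $Ce^{-c/t}$. By the Feynman--Kac formula and the inequality $1-e^{-A}\leq A$,
$$D_t1\leq Ce^{-c/t}+\int_0^tG_\tau(\phi V)\,d\tau\leq Ct^{s/2}\qquad\hbox{on }B_{1/2},\quad t\leq1.$$
This is \eqref{mass}.

Assume \eqref{mass}, and let $W_t^N$ be the semigroup with potential $V_N=\min(\phi V,N)$. There is $t_0>0$ such that $W_t^N1\geq W_t1\geq\frac12$ on $B_2$ for $t\leq t_0$. For these $t$, Duhamel's formula gives, on $B_1$,
$$\frac12\int_0^tG_\tau V_N\,d\tau\leq\int_0^tG_\tau\big(V_NW^N_{t-\tau}1\big)\,d\tau=1-W_t^N1\leq Ct^{s/2}.$$
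The left hand side is continuous, and its value at $0$ is at least $ct^{1-n/2}\int_{B_{\sqrt t}}V_N$. Letting $N\to\infty$, we obtain \eqref{Morrey} for $r\leq c\rho(x)$. The other radii follow by covering.

We turn to (b). Let $V_0=\psi V$, where $\psi\in C_c^\infty(B_3)$, $0\leq\psi\leq1$ and $\psi=1$ on $B_{5/2}$. Then $\norm{G_\tau V_0}_\infty\leq C\tau^{-1/8}$ for $\tau\leq4$. Let $t\leq2$ and $A_t=\int_0^tV_0(X_\tau)\,d\tau$. By the Markov property,
$$\mathbb{E}_xA_t^2=2\iint_{0<\tau<\tau'<t}G_\tau(V_0G_{\tau'-\tau}V_0)(x)\,d\tau\,d\tau'\leq Ct^{7/4}.$$
We use $\abs{1-e^{-A}-A}\leq A^2/2$ and discard the paths that leave $B_{5/2}$. This gives
$$D_t1=\int_0^tG_\tau V_0\,d\tau+O(t^{7/4})\qquad\hbox{on }B_2.$$
Since $\phi$ is Lipschitz and $\phi V=\phi V_0$, we also have $\abs{G_\tau(\phi V)-\phi\,G_\tau V_0}\leq C\sqrt\tau\,G_{2\tau}V_0\leq C$ in $\Real^n$.

The function $U=(I-\Delta)^{-1}(\phi V)$ is bounded, by $(P_{7/4})$, and $-\Delta U=\phi V-U$. Therefore
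$$(I-G_t)U=\int_0^tG_\tau(\phi V-U)\,d\tau=\phi\,(I-W_t)1+O(t)\qquad\hbox{in }\Real^n.$$
Every semigroup satisfies
\begin{equation}\label{square}
(I-S_t)^2=2(I-S_t)-(I-S_{2t}).
\end{equation}
Hence $(I-G_t)^2U=\phi\,(I-W_t)^21+O(t)$ for $t\leq1$. The conclusion follows, because by Lemma \ref{Lem:diff}
\[
\norm{\phi V}_{\CC^0}\approx\norm{U}_{\CC^2}\approx\norm{U}_\infty+\sup_{0<t\leq1}t^{-1}\norm{(I-G_t)^2U}_\infty.\qedhere
\]
\end{proof}

\begin{lem}\label{Lem:two}
Suppose that $\rho(0)=1$ and $\abs{f}\leq\rho^2$.
\begin{enumerate}[(a)]
\item Let $S_t$ be $G_t$ or $W_t$, and let $E\subset B_2$. If $\abs{(I-S_t)^2f}\leq t$ on $E$ for all $t\leq1$, then $\abs{(I-S_t)f}\leq Ct^{7/8}$ on $E$ for all $t\leq1$.
\item If $(P_{7/4})$ holds and $\norm{\phi f}_{\CC^{1/2}}\leq1$, then on $B_{1/2}$, for $t\leq1$,
$$(I-W_t)^2f-(I-G_t)^2f=f\,(I-W_t)^21+O(t).$$
\end{enumerate}
\end{lem}

\begin{proof}
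Choose $J$ with $1<2^Jt\leq2$. Iterating \eqref{square} and using \eqref{size}, we get on $E$
$$\abs{(I-S_t)f}\leq2^{-J}\abs{(I-S_{2^Jt})f}+\sum_{j=0}^{J-1}2^{-j-1}\abs{(I-S_{2^jt})^2f}\leq C(1+J)t.$$
This proves (a).

By \eqref{square}, the left hand side in (b) is $(2D_t-D_{2t})f$, and $(2D_t-D_{2t})1=(I-W_t)^21$. So it is enough to show that $\int D_t(x,y)\abs{f(y)-f(x)}\,dy\leq Ct$ for $x\in B_{1/2}$ and $t\leq2$. For such $x$ and all $y$,
$$\abs{f(y)-f(x)}\leq C\big(\abs{x-y}^{1/2}+\abs{x-y}^2\big).$$
The second term contributes at most $Ct$, because $D_t(x,y)\leq G_t(x-y)$. For the first one, H\"older's inequality and \eqref{mass} with $s=7/4$ give
\[
\int D_t(x,y)\abs{x-y}^{1/2}\,dy\leq\big(D_t1(x)\big)^{6/7}\Big(\int G_t(z)\abs{z}^{7/2}\,dz\Big)^{1/7}\leq Ct^{3/4}t^{1/4}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} C. Bennett and R. Sharpley,
\textit{Interpolation of Operators}, Academic Press, Boston, 1988.

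\bibitem{BHS1} B. Bongioanni, E. Harboure and O. Salinas,
Weighted inequalities for negative powers of Schr\"odinger operators,
\textit{J. Math. Anal. Appl.} \textbf{348} (2008), 12--27.

\bibitem{BHS2} B. Bongioanni, E. Harboure and O. Salinas,
Riesz transforms related to Schr\"odinger operators acting on $BMO$ type spaces,
\textit{J. Math. Anal. Appl.} \textbf{357} (2009), 115--131.

\bibitem{BK} H. Brezis and S. Kamin,
Sublinear elliptic equations in $\Real^n$,
\textit{Manuscripta Math.} \textbf{74} (1992), 87--106.

\bibitem{DT1} M. de Le\'on-Contreras and J. L. Torrea,
Fractional powers of the parabolic Hermite operator. Regularity properties,
arXiv:1708.02788.

\bibitem{DT2} M. de Le\'on-Contreras and J. L. Torrea,
Lipschitz spaces adapted to Schr\"odinger operators and regularity properties,
\textit{Rev. Mat. Complut.} \textbf{34} (2021), 357--388. arXiv:1901.06898.

\bibitem{FM} M. Filoche and S. Mayboroda,
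Universal mechanism for Anderson and weak localization,
\textit{Proc. Natl. Acad. Sci. USA} \textbf{109} (2012), 14761--14766.

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
\textit{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{HL} A. Hejna-{\L}y\.zwa,
Lipschitz--Zygmund spaces for one-dimensional Schr\"odinger operators: critical scales and sharp potential conditions,
arXiv:2612.00308.

\bibitem{HXH} Q. Hong, Y. Xu and G. Hu,
Littlewood--Paley and Carleson measure characterizations of Lipschitz spaces adapted to Schr\"odinger operators,
arXiv:2606.17434.

\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang and J. Zheng,
Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential,
\textit{Math. Z.} \textbf{288} (2018), 1273--1298.

\bibitem{Kur} K. Kurata,
An estimate on the heat kernel of magnetic Schr\"odinger operators and uniformly elliptic operators with non-negative potentials,
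\textit{J. London Math. Soc.} \textbf{62} (2000), 885--903.

\bibitem{MSTZ1} T. Ma, P. R. Stinga, J. L. Torrea and C. Zhang,
Regularity properties of Schr\"odinger operators,
\textit{J. Math. Anal. Appl.} \textbf{388} (2012), 817--837.

\bibitem{MSTZ2} T. Ma, P. R. Stinga, J. L. Torrea and C. Zhang,
Regularity estimates in H\"older spaces for Schr\"odinger operators via a $T1$ theorem,
\textit{Ann. Mat. Pura Appl.} \textbf{193} (2014), 561--589.

\bibitem{Ouh} E. M. Ouhabaz,
\textit{Analysis of Heat Equations on Domains}, Princeton Univ. Press, Princeton, 2005.

\bibitem{Poggi} B. Poggi,
Applications of the landscape function for Schr\"odinger operators with singular potentials and irregular magnetic fields,
arXiv:2107.14103.

\bibitem{Shen} Z. Shen,
$L^p$ estimates for Schr\"odinger operators with certain potentials,
\textit{Ann. Inst. Fourier} \textbf{45} (1995), 513--546.

\bibitem{Sil} L. Silvestre,
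Regularity of the obstacle problem for a fractional power of the Laplace operator,
\textit{Comm. Pure Appl. Math.} \textbf{60} (2007), 67--112.

\bibitem{Simon} B. Simon,
\textit{Functional Integration and Quantum Physics}, Academic Press, New York, 1979.

\bibitem{ST} P. R. Stinga and J. L. Torrea,
Regularity theory for the fractional harmonic oscillator,
\textit{J. Funct. Anal.} \textbf{260} (2011), 3097--3131. arXiv:0912.4187.

\bibitem{Tri} H. Triebel,
\textit{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\bibitem{VZ} C. Vitanza and P. Zamboni,
Necessary and sufficient conditions for H\"older continuity of solutions of degenerate Schr\"odinger operators,
\textit{Matematiche (Catania)} \textbf{52} (1997), 393--409.

\end{thebibliography}
\end{document}
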